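\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tV}{{\widetilde V}}
\newcommand{\tW}{{\widetilde W}}
\newcommand{\tT}{{\widetilde T}}
\newcommand{\sbs}{\mathbf{B}}
\newcommand{\dbs}{\mathbf{B}_{-}}
\newcommand{\abs}{\mathbf{B}_{+}}
\DeclareMathOperator{\nnef}{NNef}
\DeclareMathOperator{\Exc}{Exc}
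\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Uniruledness of asymptotic base loci]{Uniruledness of Asymptotic Base Loci for Generalized Pairs with Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the irreducible components of the diminished base locus of a log canonical generalized pair are uniruled, which answers a question of Tsakanikas and Xie. More generally, for an arbitrary generalized pair, a component can fail to be uniruled only if some divisor $E$ whose center contains it has log discrepancy $a(E)<0$ and asymptotic vanishing order at most $-a(E)$. This threshold is sharp. We obtain corresponding results for the non-nef locus and for the stable and augmented base loci, together with the optimal degree bound for the rational curves covering their components.
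\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$, and $X$ always denotes a normal projective variety. As usual, the results pass to any algebraically closed field of characteristic $0$ by the Lefschetz principle.

\medskip

The lack of positivity of an $\R$-Cartier $\R$-divisor $D$ on $X$ is recorded by its non-nef locus and by its diminished, stable and augmented base loci:
\[ \nnef(D)\subseteq\dbs(D)\subseteq\sbs(D)\subseteq\abs(D). \]
When $D$ is an adjoint divisor, one expects these loci to be covered by rational curves. Results of this kind were proved by Takayama \cite{Tak08} for smooth varieties, and by Boucksom, Broustet and Pacienza \cite{BBP13} for klt pairs.

Tsakanikas and Xie \cite{TX} extended them to generalized pairs (g-pairs) $(X,B+M)$ which are klt and NQC; the latter means that the nef part is a non-negative combination of nef $\Q$-Cartier divisors. If $D=K_X+B+M$ is pseudo-effective, their main theorem gives the uniruledness of the components of $\nnef(D)=\dbs(D)$, and, under bigness assumptions, of those of $\sbs(D)$ and $\abs(D)$. They ask whether the statement about $\dbs(D)$ holds for every lc g-pair \cite[Question 5.1]{TX}, and they confirm it when $(X,0)$ is klt \cite[Theorem 5.2]{TX}.

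The proofs in \cite{BBP13,TX} follow a component through a minimal model program (MMP) for $D$. The range of the MMP has since been enlarged, see \cite{CHLX23,HH26}, but running it still requires a global hypothesis. For instance, Hashizume's MMP for non-lc pairs \cite{Has23} assumes that the non-nef locus is disjoint from the non-lc locus. In the analytic setting, Hacon, Li and Xie \cite[Theorem 4.4]{HLX26} find rational curves in the null locus of an NQC and big adjoint class which is K\"ahler on the non-klt locus.

Our main result makes no global assumption on the singularities and no assumption on the nef part. For a prime divisor $E$ over $X$, we write $a(E)$ for its \emph{log} discrepancy with respect to $(X,B+M)$ and $\sigma_E(D)$ for the asymptotic vanishing order of $D$ along $E$. We denote by $\tV$ any resolution of a subvariety $V$.

\begin{thmA}\label{thm:main}
Let $(X,B+M)$ be a g-pair and let $N$ be a nef $\R$-divisor on $X$ such that $D\coloneqq K_X+B+M+N$ is pseudo-effective. Let $V\subseteq X$ be a subvariety such that
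\begin{equation}\label{star}\tag{$\star$}
\sigma_E(D)>-a(E)\quad\text{for every $E$ with $a(E)<0$ whose center contains $V$.}
\end{equation}
This condition is empty if $(X,B+M)$ is lc at the generic point of $V$. Assume that one of the following holds:
\begin{enumerate}[\normalfont (i)]
\item $V$ is an irreducible component of $\nnef(D)$ or of $\dbs(D)$.
\item $D$ is big, and $V$ is an irreducible component of $\abs(D)$ which is not an lc center.
\item $V$ is an irreducible component of $\sbs(D)$, and
\begin{enumerate}[\normalfont (a)]
\item $N$ is ample, or
\item $D$ is big and no lc center $W$ satisfies $V\subseteq W\subseteq\abs(D)$, or
\item $B$ or $M$ is big and no lc center contains $V$.
\end{enumerate}
\end{enumerate}
Then $K_\tV+N|_\tV$ is not pseudo-effective. In particular, $V$ is uniruled.
\end{thmA}

For $N=0$ and $(X,B+M)$ NQC klt, we recover all the uniruledness assertions in the main theorem of \cite{TX}. That theorem also contains equalities between the loci; we treat each locus separately and do not claim such equalities in our generality.

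Theorem \ref{thm:main} is sharp in its hypothesis and in its conclusion (see Example \ref{exa:sharp}). It becomes false if equality is allowed in \eqref{star}. Moreover, every smooth projective variety $V$ with a nef divisor $N$ such that $K_V+N$ is not pseudo-effective occurs in (i).

The following special case answers \cite[Question 5.1]{TX} in full.

\begin{corA}\label{cor:lc}
Let $(X,B+M)$ be an lc g-pair such that $K_X+B+M$ is pseudo-effective. Then every irreducible component of $\dbs(K_X+B+M)$ is uniruled. If $K_X+B+M$ is big, then every irreducible component of $\abs(K_X+B+M)$ is uniruled or an lc center.
\end{corA}

The divisor $N$ makes Theorem \ref{thm:main} quantitative. Combined with the sharp bend-and-break theorem of Jovinelly, Lehmann and Riedl \cite{JLR25}, it gives an optimal degree bound.

\begin{corA}\label{cor:degree}
In the situation of Theorem \ref{thm:main}, every point of $V$ lies on a rational curve $C\subseteq V$ with $N\cdot C<\dim V+1$.
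\end{corA}

We also obtain a statement about arbitrary divisors on varieties of Calabi--Yau type, which strengthens \cite[Corollary 5.3]{TX}.

\begin{corA}\label{cor:CY}
Let $(X,B+M)$ be a g-pair with $K_X+B+M\equiv0$. Let $V$ be an irreducible component of $\dbs(D)$ with $D$ pseudo-effective, or of $\abs(D)$ with $D$ big. If $(X,B+M)$ is lc at the generic point of $V$, then $V$ is uniruled or an lc center.
\end{corA}

The proof of Theorem \ref{thm:main} has two parts. Suppose first that the g-pair is lc at the generic point of $V$. Following the strategy of \cite{Tak08}, we make $V$ an lc center and extend sections from it. Here $V$ need not be a maximal lc center, and it may meet the non-lc locus. The extension theorem that we need is Proposition \ref{prop:extension}. Its proof is an iteration in the spirit of \cite{Siu98,HM06,Tak06,Tsu10}, and it relies on Birkar's connectedness theorem \cite{Bir24} and on the canonical bundle formula of Chen, Han, Liu and Xie \cite{CHLX23}. We apply it in Section \ref{sec:lc}.

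In Section \ref{sec:general} we treat the non-nef locus and the non-lc case. We truncate the boundary on a resolution and add a large multiple of an approximate positive part of $D$. Condition \eqref{star} guarantees that the MMP of the resulting klt pair still detects $V$.

\section{Preliminaries}

We follow the terminology of \cite{KM98,BZ16}. Divisors have real coefficients unless they are called Cartier or $\Q$-divisors. If $Z\to X$ is a morphism, then $D|_Z$ denotes the pullback of $D$. A \emph{divisorial valuation} is a valuation $v=c\ord_E$ with $c>0$. Log discrepancies and vanishing orders are extended to such $v$ by homogeneity. The restriction of $v$ to a subfield $\CC(W)$ is denoted by $v|_W$. It is divisorial or trivial, and the trivial valuation has log discrepancy $0$.

\subsection{Asymptotic base loci}

For an $\R$-Cartier divisor $D$, the locus $\sbs(D)$ is the intersection of the supports of all effective divisors $\R$-linearly equivalent to $D$. One sets $\abs(D)=\bigcap_A\sbs(D-A)$ and $\dbs(D)=\bigcup_A\sbs(D+A)$, with $A$ ample. If $D$ is big, then $\sigma_v(D)=\inf\{v(G)\mid 0\le G\equiv D\}$. If $D$ is pseudo-effective, then $\sigma_v(D)=\lim_{t\to0^+}\sigma_v(D+tA)$, and $\nnef(D)$ is the union of the centers of all $v$ with $\sigma_v(D)>0$. Each of the four loci is a countable union of subvarieties, and its \emph{irreducible components} are the maximal subvarieties contained in it.

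\begin{rem}\label{rem:loci}
We use the following facts freely; see \cite{Nak04,ELMNP06,BBP13} and \cite[Section 2]{TX}. Here $A$ is ample.
\begin{enumerate}[(1)]
\item We have $\abs(D)=\sbs(D-\eps A)$ for $0<\eps\ll1$, and $\dbs(D)=\bigcup_{t>0}\abs(D+tA)$. If $D'$ is numerically close to $D$, then $\abs(D')\subseteq\abs(D)$.
\item We have $\abs(D_1+D_2)\subseteq\abs(D_1)\cup\abs(D_2)$, and likewise for $\sbs$. Neither locus has isolated points.
\item If $f\colon Y\to X$ is a birational morphism with $Y$ normal, then $\abs(f^*A)=\Exc(f)$. If $Y$ is smooth, then $\nnef(D)=f\big(\dbs(f^*D)\big)$. For pseudo-effective $D$, each component of $\nnef(D)$ is the center of some $v$ with $\sigma_v(D)>0$.
\item The function $\sigma_v$ is homogeneous and subadditive, and it is continuous on the big cone. If $E\ge0$ is $f$-exceptional, then $\sigma_v(f^*D+E)=\sigma_v(D)+v(E)$.
\end{enumerate}
\end{rem}

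\begin{thm}[{\cite[Theorem B]{BCL14}}]\label{thm:BCL}
Let $L$ be a Cartier divisor on $X$ and let $V$ be an irreducible component of $\abs(L)$. Then the restricted volume $\operatorname{vol}_{X|V}(L)$ vanishes. In particular, the sections of $L$ do not restrict to a linear system which is birational on $V$.
\end{thm}

We pass from real divisors to Cartier divisors by Diophantine approximation.

\begin{lem}[{\cite[Lemma 3.7.7]{BCHM10}}]\label{lem:dioph}
Let $x\in\R^k$ and $\eps,m_0>0$. There exist finitely many $x_i\in\Z^k$, integers $m_i\ge m_0$ and real numbers $r_i>0$ such that
\[ \|x_i-m_ix\|<\eps,\qquad \sum r_ix_i=x,\qquad \sum r_im_i=1. \]
\end{lem}

\begin{rem}\label{rem:va}
On a smooth projective variety, fix a compact set $\mathcal K$ of ample classes and a bounded set $\mathcal B$ of classes. For $m\gg0$, every Cartier divisor with class in $m\mathcal K+\mathcal B$ is very ample, by Kodaira vanishing and Castelnuovo--Mumford regularity.
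\end{rem}

\subsection{Generalized pairs}

A \emph{g-pair} $(X,B+M)$ is given by a divisor $B\ge0$ and a nef $\R$-Cartier divisor $M_Y$ on a birational model $f\colon Y\to X$, with $M=f_*M_Y$, such that $K_X+B+M$ is $\R$-Cartier. If $B$ is allowed to have negative coefficients, we speak of a \emph{g-sub-pair}. A log resolution $f\colon Y\to X$ is always assumed to carry the nef part. We write
\[ K_Y+B_Y+M_Y=f^*(K_X+B+M), \]
so that $a(E)=1-\ord_EB_Y$ for $E\subseteq Y$. An \emph{lc center} is the center of a divisor $E$ with $a(E)=0$, provided that the g-pair is lc at its generic point. Quasi-projective g-pairs appear in auxiliary arguments. For dlt g-pairs, adjunction to their lc centers and dlt models, see \cite[Section 2]{Bir24} and \cite{HL22}.

\begin{lem}\label{lem:center}
Let $V\ne X$ be an irreducible component of $\sbs(D')$ for an $\R$-Cartier divisor $D'$, and let $(X,B+M)$ be a g-pair which is lc at the generic point of $V$. Then there exist $c\ge0$ and a g-pair $(X,B'+M')$ having $V$ as an lc center, such that
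\[ K_X+B'+M'\sim_\R K_X+B+M+cD'. \]
If $V$ is not an lc center of $(X,B+M)$, then $c>0$.
\end{lem}

\begin{proof}
Write $D'=\sum d_kC_k$ with $C_k$ Cartier. We have $\sbs(D')=\bigcap_j\Supp G_j$ for finitely many effective divisors $G_j=\sum d_kC_k+\sum\rho_{jl}\dv(\varphi_l)$. Let the coefficients $(d,\rho)$ vary, subject to the condition that each of these expressions remains effective and supported on $\Supp G_j$. This defines a rational polyhedral cone, which is generated by integral points. Hence $D'=\sum r_iD_i$ with $r_i>0$, $D_i$ Cartier and $\Bs|D_i|\subseteq\sbs(D')$. It follows that $\bigcup\Bs|D_i|=\sbs(D')$.

On a log resolution $f\colon Y\to X$ of the g-pair and of the systems $|D_i|$, we obtain $f^*D'=P+F$ with $P$ nef, $F\ge0$ and $f(\Supp F)=\sbs(D')$. Every component of $F$ whose image contains $V$ has image $V$. Let $c$ be the minimum of $a(E)/\ord_EF$ over these components $E$. We take $B'=B+cf_*F$ and $M'_Y=M_Y+cP$, so that $B'_Y=B_Y+cF$.
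\end{proof}

The next lemma is a weak form of Koll\'ar's theorem on $\mathbb P^1$-links \cite[Theorem 4.40]{Kol13}, and we reproduce his induction. The input is Birkar's connectedness theorem \cite[Theorem 1.2]{Bir24}, proved for arbitrary g-pairs in \cite[Section 3]{Bir24}. It concerns a g-pair $(Z,\Delta+M)$ and a fibration $Z\to C$ over which $-(K_Z+\Delta+M)$ is nef. If the fiber of the non-klt locus over a point $c$ is disconnected, then over an \'etale neighborhood of $c$ this locus is a disjoint union of two irreducible subvarieties, both dominating the base.

\begin{lem}\label{lem:link}
Let $(Z,\Delta+M)$ be a dlt g-pair and let $g\colon Z\to C$ be a projective morphism with $K_Z+\Delta+M\sim_{\R,C}0$. Let $c\in g(Z)$ be a point, not necessarily closed, with connected fiber. Consider the set formed by $Z$ and the lc centers meeting $g^{-1}(c)$, ordered by inclusion. Then any two minimal elements are joined by a chain in which consecutive elements are comparable and all elements have the same image in $C$.
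\end{lem}

\begin{proof}
The assertion can be checked on an \'etale neighborhood of $c$ with the same residue field. We may thus assume that every lc center has a non-empty connected fiber over $c$. If $\lfloor\Delta\rfloor=0$, there is nothing to prove. If $\lfloor\Delta\rfloor\cap g^{-1}(c)$ is connected, we conclude by adjunction to the components of $\lfloor\Delta\rfloor$ and induction on the dimension, since two components which meet contain a common minimal element. Otherwise we apply Birkar's theorem to the Stein factorization of $g$. It shows that $\lfloor\Delta\rfloor$ consists of two disjoint prime divisors with image $g(Z)$. These are the minimal elements, and they are joined through $Z$.
\end{proof}

Finally, we recall the canonical bundle formula, which holds without the NQC condition.

\begin{thm}[{\cite[Section 11]{CHLX23}}]\label{thm:cbf}
Let $(S,B_S+M_S)$ be a projective g-sub-pair and let $g\colon S\to Z$ be a fibration with $K_S+B_S+M_S\sim_\R g^*L$. Assume that the generic fiber is a crepant model of an lc g-pair. For a divisorial valuation $w$ of $\CC(Z)$, set $\alpha(w)=\min\{a(v)\mid v|_Z=w\}$. On a resolution $Z'$ of $Z$, set
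\[ B_{Z'}=\sum_F\big(1-\alpha(\ord_F)\big)F,\qquad M_{Z'}=L|_{Z'}-K_{Z'}-B_{Z'}. \]
If $Z'$ is sufficiently high, then $M_{Z'}$ is nef and pulls back to $M_{Z''}$ on every higher resolution $Z''$.
\end{thm}

Note that $\alpha(\ord_F)$ is the lc threshold of the pullback of $F$ over the generic point of $F$. The last assertion of the theorem says that $\alpha$ is the log discrepancy function of $(Z',B_{Z'})$.

\section{Extension of sections from lc centers}\label{sec:ext}

In this section $(X,B+M)$ is a g-pair and $V$ is an lc center of positive dimension. Let $\mathcal W$ be the finite set consisting of $X$ and the lc centers containing $V$. Given a variety with a morphism to $X$, we call a point or a subvariety of it \emph{near} if the closure of its image contains $V$, and \emph{far} otherwise. A valuation is near or far according to its center.

Choose an open set $U$ which meets $V$, on which the g-pair is lc, and which meets only near lc centers. Let $Y^\circ\to U$ be a $\Q$-factorial dlt model, obtained by an MMP from a log resolution. There is then a log resolution $Y\to X$ such that $Y\dashrightarrow Y^\circ$ is a morphism over $U$ and an isomorphism over the generic points of the lc centers of $Y^\circ$. By a \emph{stratum of $Y$} we mean $Y$ itself or a near stratum of $B_Y^{=1}$. The latter are exactly the birational transforms of the lc centers of $Y^\circ$, and the images of the strata of $Y$ are the elements of $\mathcal W$.

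By adjunction, each stratum $S$ of $Y$ carries a log smooth g-sub-pair $(S,B_S+M_S)$. Over $U$ it is a crepant model of a dlt g-pair on the corresponding subvariety $S^\circ\subseteq Y^\circ$. We denote its log discrepancy function by $a_S$. If $S$ has image $W$, we define
\[ a_W(w)\coloneqq\min\{a_S(v)\mid v|_W=w\} \]
for every divisorial valuation $w$ of $\CC(W)$, including those centered in the non-lc locus.

\subsection{Subadjunction}

For usual pairs, the following statement is close to \cite{FH23}; for lc g-pairs, compare \cite[Subsection 2.1]{CHLX23}. The use of the MMP in the proof is borrowed from \cite{FG14}.

\begin{prop}\label{prop:subadj}
Let $W\in\mathcal W$. The function $a_W$ does not depend on $S$. On every sufficiently high resolution $\tW$ it is the log discrepancy function of a sub-pair $(\tW,B_\tW)$, and
\[ M_\tW\coloneqq(K_X+B+M)|_\tW-K_\tW-B_\tW \]
is nef. Moreover, $a_W\ge0$ on near valuations, and $a_W(\ord_F)\le1$ for every near prime divisor $F$ on the normalization $W^\nu$.
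\end{prop}

\begin{proof}
Choose a finite Galois extension $K$ of $\CC(W)$ which contains the algebraic closure of $\CC(W)$ in $\CC(S)$ for each stratum $S$ with image $W$. Let $\mathcal S$ be the set of irreducible components of all the $S\times_W\operatorname{Spec}K$; they are geometrically irreducible. For $S'\in\mathcal S$ lying over $S$, set $a_{S'}(v)=a_S(v|_S)$. By the Hurwitz formula, this is the log discrepancy function of the crepant pullback of $(S,B_S+M_S)$. For a divisorial valuation $w'$ of $K$, set
\[ \alpha_{S'}(w')=\min\{a_{S'}(v)\mid v|_K=w'\}. \]

\emph{Step 1: The ordered set $\mathcal S$ is connected.} Take an \'etale neighborhood $U'\to U$ of the generic point of $W$, with distinguished point $c$ and residue field $K$. The elements of $\mathcal S$ correspond to the strata of $Y^\circ\times_UU'$ whose image is the closure of $c$. The claim follows from Lemma \ref{lem:link}, applied to $Y^\circ\times_UU'\to U'$.

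\medskip

\emph{Step 2: If $S_1'\subseteq S'$ in $\mathcal S$, then $\alpha_{S_1'}=\alpha_{S'}$.} We may assume that $S_1'$ has codimension one in $S'$. Let $F$ be a prime divisor with generic point $\xi$ on a smooth projective model $Z$ of $K$, and set $\alpha=\alpha_{S'}(\ord_F)$. Choose a smooth projective model $g\colon\overline S\to Z$ with generic fiber $S'$ which maps to $S$, such that the crepant boundary $B_{\overline S}$ and $g^*F$ have simple normal crossing (snc) support together. Write
\[ B_{\overline S}+\alpha g^*F=\Delta^+-\Delta^- \]
with $\Delta^\pm\ge0$ having no common components. After shrinking $Z$ around $\xi$, the coefficients of $\Delta^+$ are at most $1$, all vertical components of $\Delta^\pm$ dominate $F$, and one of them has coefficient $1$ in $\Delta^+$.

Run an MMP over $Z$ for $K_{\overline S}+\Delta^++M_{\overline S}\sim_{\R,Z}\Delta^-$ with scaling of an ample divisor. It contracts no divisors other than components of $\Delta^-$, and after finitely many steps the transform of $\Delta^-$ is a limit of movable divisors over $Z$. On the generic fiber, $\Delta^-$ is exceptional over the base change of $S^\circ$. So its horizontal components have been contracted by then. What remains is vertical and omits a component of the fiber over $\xi$. It is therefore zero by the general negativity lemma \cite[Lemma 3.3]{Bir12}.

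We have obtained a dlt g-pair, crepant to $(\overline S,(\Delta^+-\Delta^-)+M_{\overline S})$, which has an lc center with image $F$. By Lemma \ref{lem:link} with $c=\xi$, the transform of $S_1'$ also contains an lc center with image $F$. By adjunction, the lc threshold over $\xi$ computed on $S_1'$ is again $\alpha$.

\medskip

\emph{Step 3.} By Steps 1 and 2, the function $\alpha_{S'}$ is independent of $S'$. Since the Galois group $\mathcal G$ permutes $\mathcal S$, this function is $\mathcal G$-invariant. Valuations extend from $\CC(S)$ to $\CC(S')$, so $a_W(w)=\alpha_{S'}(w')$ for every extension $w'$ of $w$. Thus $a_W$ is independent of $S$.

Define $B_\tW=\sum(1-a_W(\ord_F))F$ on every resolution $\tW$, and compute all canonical divisors with a fixed rational top form on $W$. By the Hurwitz formula, the moduli b-divisor of $\overline S\to Z$ is the pullback of the b-divisor formed by the $M_\tW$. By Theorem \ref{thm:cbf} it is determined by a nef divisor on a single projective model $Z$ of $K$, which we may take to be $\mathcal G$-equivariant. This divisor is invariant, so it is the pullback of a nef $\R$-Cartier divisor on $Z/\mathcal G$. This proves the second assertion for all $\tW$ dominating $Z/\mathcal G$.

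Finally, $a_S\ge0$ on near valuations. A near prime divisor $F$ on $W^\nu$ is dominated by a prime divisor $P$ on $S^\circ$, and $a_W(\ord_F)\le a_S(\ord_P)\le1$, because the boundary of $S^\circ$ is effective.
\end{proof}

We call $\tW$ a \emph{good model} of $W$ if it is as in Proposition \ref{prop:subadj} and $B_\tW$ has snc support. The next lemma compares the functions $a_W$ for different centers.

\begin{lem}\label{lem:trans}
Let $\tW$ be a good model of $W\in\mathcal W$, let $Q$ be a near component of $B_\tW^{=1}$, and set $B_Q=(B_\tW-Q)|_Q$. Then the image $W'$ of $Q$ in $X$ belongs to $\mathcal W$, and
\[ a(v;Q,B_Q)\ge a_{W'}(v|_{W'}) \]
for every divisorial valuation $v$ of $\CC(Q)$.
\end{lem}

\begin{proof}
We begin with a general observation. Let $(Z,\Delta)$ be a log smooth sub-pair, let $C$ be a stratum of $\Delta^{=1}$ with induced boundary $\Delta_C$, and let $P$ be a prime divisor over $C$. After blowing up $Z$ away from the generic point of $C$, we may assume that $P$ is a component of $C\cap F$, where $F$ is a prime divisor such that $\Supp\Delta\cup F$ is snc. Then $a(P;C,\Delta_C)=a(F;Z,\Delta)\eqqcolon\alpha$, and $(Z,\Delta+\alpha F)$ is sub-lc at the generic point of $P$. Applying adjunction to this sub-pair, we see that if $E$ is an lc place with center $C$ on a higher log smooth model, then
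\begin{equation}\label{eq:easy}
a(v';E,\Delta_E)\ge a(v'|_C;C,\Delta_C)
\end{equation}
whenever $v'|_C$ is a multiple of $\ord_P$. As $P$ is arbitrary, and as the case of trivial $v'|_C$ is clear, \eqref{eq:easy} holds for all divisorial valuations $v'$ of $\CC(E)$.

Now we prove the lemma. By the observation we may assume that $v=\ord_P$, where $P$ is a component of $Q\cap F$ and $\Supp B_\tW\cup F$ is snc. Set $\alpha=a(v;Q,B_Q)=a_W(\ord_F)$. Let $S$ be a stratum of $Y$ with image $W$. Choose a smooth crepant model $S^+\to S$ with a morphism $g\colon S^+\to\tW$ such that $B_{S^+}$, $g^*Q$ and $g^*F$ have snc support together. Set $\Delta=B_{S^+}+\alpha g^*F$. Since $B_\tW+\alpha F=Q+F$ around the generic point of $P$, the definition of $a_W$ shows that $\Delta$ has coefficient at most $1$ along each component whose image contains $P$.

For $k\ge1$, let $w_k$ be the monomial valuation centered at $P$ with $w_k(Q)=1$ and $w_k(F)=1/k$. Choose an extension $v_k$ with $a_S(v_k)=a_W(w_k)=\alpha/k$. Then $a(v_k;S^+,\Delta)=0$, so the center of $v_k$ is a stratum of $\Delta^{=1}$ with image $P$. One such stratum $C$, a component of $E_1\cap\dots\cap E_l$, occurs for infinitely many $k$. The cone spanned by the vectors
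\[ (\ord_{E_j}g^*Q,\ \ord_{E_j}g^*F),\qquad 1\le j\le l, \]
contains $(1,1/k)$ for these $k$, hence also $(1,0)$. After renumbering, we thus have
\[ \ord_{E_1}g^*Q>0,\qquad\ord_{E_1}g^*F=0,\qquad e\coloneqq\ord_{E_2}g^*F>0. \]
It follows that $g(E_1)=Q$, and that $E_1$ and $E_2$ have coefficients $1$ and $1-e\alpha$ in $B_{S^+}$. The component $P'$ of $E_1\cap E_2$ containing $C$ maps onto $P$. Hence the valuation $v'=\frac1e\ord_{P'}$ of $\CC(E_1)$ extends $v$, and $a(v';E_1,B_{E_1})=\alpha$.

The center of $E_1$ on $S$ is a stratum $S_1$ of $Y$ with image $W'$. So $W'\in\mathcal W$, and \eqref{eq:easy} gives $\alpha\ge a_{S_1}(v'|_{S_1})\ge a_{W'}(v|_{W'})$.
\end{proof}

\subsection{Lifting one section}

When $M=0$, statements like the next one follow from the vanishing theorems of Ambro and Fujino \cite{Amb03,Fuj11}. For lc g-pairs, vanishing theorems were obtained by induction on lc centers in \cite{CLX23,CHLX23}. We also proceed one center at a time.

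\begin{prop}\label{prop:lift}
Let $G\ge0$ be an $\R$-Cartier divisor on $X$ with $V\not\subseteq\Supp G$, and let $L$ be a Cartier divisor such that $L-(K_X+B+M+G)$ is ample. Let $u$ be a rational section of $L|_V$ such that
\[ w(u)+a_V(w)>w(G) \]
for every divisorial valuation $w$ of $\CC(V)$. Then $u$ is the restriction of a global section of $L$.
\end{prop}

\begin{proof}
By induction on $\dim W$, we construct for each $W\in\mathcal W$ a rational section $u_W$ of $L|_W$ with the following properties:
\begin{enumerate}[(a)]
\item $w(u_W)+a_W(w)>w(G)$ for every far divisorial valuation $w$;
\item $u_W$ is regular at the near points of $W^\nu$;
\item if $w$ is a near divisorial valuation with $a_W(w)=0$ and center $W'$ on $X$, then the value of $u_W$ in the residue field of $w$ is the pullback of $u_{W'}$.
\end{enumerate}
In (c) we have $W'\in\mathcal W$ by Lemma \ref{lem:trans}. We start with $u_V=u$.

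Let $W\ne V$. Choose a good model $\tW$ on which $B_\tW$ and $G|_\tW$ have snc support together, and set $\Delta=B_\tW+G|_\tW$. All components of $G|_\tW$ are far. Let $T$ be the sum of the near components of $\Delta^{=1}$. After blowing up the far strata of $T$, we may assume that all strata of $T$ are near. The divisor $\Lambda=\lfloor\Delta\rfloor-T$ contains no stratum of $T$ in its support, and its near components have negative coefficients.

Let $Q$ be a component of $T$ with image $W'\subsetneq W$, and let $u_Q$ be the pullback of $u_{W'}$. We claim that $\dv(u_Q)\ge\Lambda|_Q$. Along a near prime divisor of $Q$ this follows from (b). Along a far prime divisor $P$, property (a) and Lemma \ref{lem:trans} give $\ord_Pu_Q>\ord_PG-a(P;Q,B_Q)$. Therefore
\[ \ord_Pu_Q\ge\big\lfloor 1-a(P;Q,B_Q)+\ord_PG\big\rfloor=\ord_P(\Lambda|_Q). \]

Next, let $C\subsetneq Q$ be a stratum of $T$, with image $W''$ in $X$. Take a divisorial valuation $v$ of $\CC(Q)$ with center $C$ and $a(v;Q,B_Q)=0$. By Lemma \ref{lem:trans}, the valuation $v|_{W'}$ is either trivial, or near with $a_{W'}(v|_{W'})=0$. In both cases $u_Q|_C$ is the pullback of $u_{W''}$, using (c) in the second case. In particular, the sections $u_Q$ agree on the pairwise intersections of the components of $T$. They thus glue to a section of $(L|_\tW-\Lambda)|_T$.

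We have
\[ L|_\tW-\Lambda-T\equiv K_\tW+\{\Delta\}+M_\tW+\big(L-(K_X+B+M+G)\big)\big|_\tW, \]
and the sum of the last two terms is nef and big. By Kawamata--Viehweg vanishing, our section lifts to a section $u_W$ of $L|_\tW-\Lambda$.

We check the three properties. We have $\Delta-\dv(u_W)\le T+\{\Delta\}$, and $(\tW,T+\{\Delta\})$ is an lc pair all of whose lc centers are near. This gives (a). A near prime divisor on $W^\nu$ has coefficient in $[0,1]$ in $\Delta$ by Proposition \ref{prop:subadj}, hence coefficient $0$ in $\Lambda$. This gives (b), by normality. A valuation as in (c) is centered on a stratum of $T$, so (c) follows from the description of $u_Q$ and $u_Q|_C$ above. This completes the induction.

The section $u_X$ is regular along near prime divisors of $X$ by (b). Along a far prime divisor $P$, property (a) gives $\ord_Pu_X>\ord_P(B+G)-1\ge-1$. So $u_X$ is a global section, and $u_X|_V=u$ by (c).
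\end{proof}

\subsection{The extension theorem}

We now remove the auxiliary divisor $G$ by iterating Proposition \ref{prop:lift}.

\begin{prop}\label{prop:extension}
Let $A$ be ample, set $D=K_X+B+M+A$, and assume that $V\not\subseteq\dbs(D)$. Let $\tV$ be a good model of $V$, and let $\Theta\ge B_\tV$ be a divisor with snc support such that $D|_\tV-\Theta$ is nef. Let $m\ge1$, and let $L$ be a Cartier divisor on $X$ such that $L-mD+A$ is ample. Then every rational section $u$ of $L|_V$ with
\[ \dv_\tV(u)\ge\lfloor m\Theta\rfloor \]
is the restriction of a global section of $L$.
\end{prop}

\begin{proof}
Fix $t>0$ so small that, with $D'=D+tA$, the divisor $L-(K_X+B+M)-(m-1)D'$ is ample. Since $V\not\subseteq\abs(D')$, we can write $D'\sim_\R G_0+A_0$ with $A_0$ ample, $G_0\ge0$ and $V\not\subseteq\Supp G_0$. Choose a higher resolution $\mu\colon V'\to\tV$ and a reduced snc divisor $\Sigma$ on $V'$ which contains the supports of $B_{V'}$, $\mu^*\Theta$, $G_0|_{V'}$ and of a divisor $E\ge0$ with $-E$ ample over $X$. Note that $\mu^*\Theta\ge\mu^*B_\tV\ge B_{V'}$.

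Call a divisor $Z$ supported on $\Sigma$ a \emph{bound} if there is a decomposition $D'\sim_\R G'+\sum r_iL_i$ with $r_i>0$ such that:
\begin{itemize}
\item $G'\ge0$ is $\R$-Cartier and $V\not\subseteq\Supp G'$;
\item $L_i$ is Cartier, and some linear system $\mathfrak d_i\subseteq|L_i|$ restricts on $V'$ to a fixed divisor $F_i$ plus a base point free system;
\item $G'|_{V'}+\sum r_iF_i\le Z$.
\end{itemize}

\emph{Claim.} Let $Z$ be a bound, let $k\ge1$, and let $L'$ be a Cartier divisor such that $L'-(K_X+B+M)-(k-1)D'$ is ample. Then every rational section $u'$ of $L'|_V$ with $\dv_{V'}(u')\ge\lfloor B_{V'}+(k-1)Z\rfloor$ extends to $X$.

\medskip

Indeed, set $G=(k-1)(G'+\sum r_iG_i)$, where $G_i$ is the average of sufficiently many general members of $\mathfrak d_i$. Then $G|_{V'}\le(k-1)Z+\Xi$, where $\Xi\ge0$ has coefficients less than $1$, has no common component with $\Sigma$, and $\Xi+\Sigma$ has snc support. Hence
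\[ B_{V'}+G|_{V'}-\dv_{V'}(u')\le\{B_{V'}+(k-1)Z\}+\Xi. \]
The right hand side is a klt boundary, so Proposition \ref{prop:lift} applies. This proves the Claim.

For $0<\eps\ll1$, set
\[ Z_0=G_0|_{V'}+\eps E,\qquad Z_\infty=\mu^*\Theta+\eps E. \]
Then $Z_0$ is a bound, as $A_0$ is a positive combination of very ample divisors. Both $D'|_{V'}-Z_0$ and $D'|_{V'}-Z_\infty$ are ample. Hence the classes $D'|_{V'}-Z$, for $Z$ in the segment $[Z_0,Z_\infty]$, form a compact subset of the ample cone. By Lemma \ref{lem:dioph} and Remark \ref{rem:va}, we can write $D'=\sum r_iL_i$, with $L_i$ Cartier, $r_i>0$ and $\sum r_im_i=1$ for some positive integers $m_i$, in such a way that
\[ L_i-(K_X+B+M)-(m_i-1)D'=(L_i-m_iD')+(1+t)A \]
is ample, and
\[ L_i|_{V'}-\lfloor Z_\infty+(m_i-1)Z\rfloor \]
is very ample for \emph{every} $Z\in[Z_0,Z_\infty]$.

Suppose that $Z\in[Z_0,Z_\infty]$ is a bound. Since $Z_\infty\ge B_{V'}$, the Claim shows that all sections of these very ample divisors extend to sections of the $L_i$. Consequently
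\[ \sum r_i\big(Z_\infty+(m_i-1)Z\big)=rZ_\infty+(1-r)Z,\qquad r\coloneqq\sum r_i\in(0,1], \]
is again a bound. The number $r$ does not depend on $Z$, so by iteration we find bounds converging to $Z_\infty$. As $\eps$ is arbitrarily small, there are bounds arbitrarily close to $\mu^*\Theta$.

Finally, $B_\tV+(m-1)\Theta-\dv_\tV(u)\le\{m\Theta\}$, and $(\tV,\{m\Theta\})$ is klt. Thus all coefficients of the crepant pullback
\[ B_{V'}+(m-1)\mu^*\Theta-\dv_{V'}(u) \]
are less than $1$. This remains true if $\mu^*\Theta$ is replaced by a sufficiently close bound. The Claim with $k=m$ and $L'=L$ finishes the proof.
\end{proof}

\section{Uniruledness of the asymptotic base loci: the generically lc case}\label{sec:lc}

For an $\R$-Cartier divisor $N$ on $X$, the bigness and the pseudo-effectivity of $K_\tV+N|_\tV$ do not depend on the resolution $\tV$. If $N$ is nef and $K_\tV+N|_\tV$ is not pseudo-effective, then neither is $K_\tV$, and so $V$ is uniruled by \cite[Corollary 0.3]{BDPP13}.

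\begin{thm}\label{thm:lc}
Let $(X,B+M)$ be a g-pair which is lc at the generic point of a subvariety $V$. Let $N$ be nef and set $D=K_X+B+M+N$.
\begin{enumerate}[\normalfont (i)]
\item If $N$ is ample and $V$ is an irreducible component of $\abs(D)$, then $K_\tV+N|_\tV$ is not big.
\item If $V$ is an irreducible component of $\dbs(D)$, then $K_\tV+N|_\tV$ is not pseudo-effective.
\item If $N$ is ample and $V$ is an irreducible component of $\sbs(D)$, then $K_\tV+N|_\tV$ is not pseudo-effective.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We have $\dim V>0$ by Remark \ref{rem:loci}(2). Suppose that $K_\tV+N|_\tV$ is big. If $V=X$, then $D$ is big by pushing forward, a contradiction. So $V\ne X$.

By Remark \ref{rem:loci}(1) there is a largest $t\ge0$ with $V\subseteq\abs(D+tN)$. Replacing $N$ by $(1+t)N$, we may assume that $V\not\subseteq\dbs(D)$. Lemma \ref{lem:center}, applied to $D'=D-\eps N$ with $0<\eps\ll1$, gives
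\[ (1+c)D\sim_\R K_X+B'+M'+(1+c\eps)N. \]
We may therefore also assume that $V$ is an lc center.

On a good model $\tV$, the divisor $D|_\tV-B_\tV=K_\tV+M_\tV+N|_\tV$ is big. After passing to a higher model, we find $\Theta\ge B_\tV$ with snc support such that $D|_\tV-\Theta$ is ample. By Lemma \ref{lem:dioph} and Remarks \ref{rem:loci}(1) and \ref{rem:va}, we can write $D=\sum r_iL_i$ with $r_i>0$ and $L_i$ Cartier, so that for suitable integers $m_i\ge1$:
\begin{itemize}
\item $L_i-m_iD+N$ is ample;
\item $\abs(L_i)\subseteq\abs(D)$;
\item $L_i|_\tV-\lfloor m_i\Theta\rfloor$ is very ample.
\end{itemize}
By Proposition \ref{prop:extension}, each system $|L_i|$ is birational on $V$. On the other hand, $V\subseteq\abs(L_i)$ for some $i$ by Remark \ref{rem:loci}(2), and then $V$ is a component of $\abs(L_i)$. This contradicts Theorem \ref{thm:BCL}.

\medskip

\noindent(ii) By Remark \ref{rem:loci}(1), $V$ is a component of $\abs(D+A)$ for some ample $A$. By (i), $K_\tV+(N+A)|_\tV$ is not big, so $K_\tV+N|_\tV$ is not pseudo-effective.

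\medskip

\noindent(iii) Again $\dim V>0$. Suppose that $K_\tV+N|_\tV$ is pseudo-effective. For every nef divisor $P$ on $\tV$, the non-vanishing theorem \cite[Theorem D]{BCHM10} shows that $K_\tV+P+N|_\tV$ is $\R$-linearly equivalent to an effective divisor, because $P+N|_\tV$ is nef and big. Taking for $P$ the nef part of the g-pair excludes the case $V=X$. By (ii), $V\not\subseteq\dbs(D)$. By Lemma \ref{lem:center} with $D'=D$, we may assume that $V$ is an lc center. Taking $P=M_\tV$ and passing to a higher good model, we get
\[ D|_\tV\sim_\R\Theta\ge B_\tV, \]
where $\Theta$ has snc support.

Write $D\sim_\R\sum d_kC_k$ with $C_k$ Cartier and $V\not\subseteq\Supp C_k$, and write $\Theta=\sum d_kC_k|_\tV+\sum\rho_l\dv(\varphi_l)$. Apply Lemma \ref{lem:dioph} to the vector $(d,\rho)$. We obtain $D\sim_\R\sum r_iL_i$, with $L_i$ Cartier and $L_i-m_iD+N$ ample, and non-zero rational sections $u_i$ of $L_i|_V$ such that all coefficients of $\dv_\tV(u_i)-m_i\Theta$ lie in $(-1,1)$. Then $\dv_\tV(u_i)\ge\lfloor m_i\Theta\rfloor$. By Proposition \ref{prop:extension}, $V\not\subseteq\Bs|L_i|$ for all $i$. Thus $V\not\subseteq\sbs(D)$, a contradiction.
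\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CY}]
By Remark \ref{rem:loci}(1), we may assume that $D$ is big and that $V$ is a component of $\abs(D)=\sbs(D-A)$ for a small ample divisor $A$. If $V$ is not an lc center, then Lemma \ref{lem:center} gives $cD\equiv K_X+B'+M'+cA$ with $c>0$. By Theorem \ref{thm:lc}(i), $K_\tV+cA|_\tV$ is not big. So $K_\tV$ is not pseudo-effective and $V$ is uniruled.
\end{proof}

The next consequence answers the question on extremal contractions of lc g-pairs raised in \cite[Subsection 2.4]{TX}. The klt case goes back to Kawamata \cite{Kaw91}.

\begin{cor}
Let $(X,B+M)$ be a g-pair and let $g\colon X\to Z$ be a birational morphism to a normal projective variety such that $-(K_X+B+M)$ is $g$-ample. Then every irreducible component of $\Exc(g)$ which is not contained in the non-lc locus is uniruled.
\end{cor}

\begin{proof}
If $H$ is sufficiently ample on $Z$, then $N=g^*H-(K_X+B+M)$ is ample and $\abs(g^*H)=\Exc(g)$. Apply Theorem \ref{thm:lc}(i).
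\end{proof}

\section{Uniruledness of the asymptotic base loci: the general case}\label{sec:general}

Set $n=\dim X$. In this section we use the same symbol for a divisor and for its pullback to a higher birational model. For a divisor $R$ on a resolution $Y$ of $X$ and a divisorial valuation $v$, define
\[ \sigma_v^\infty(R)\coloneqq\inf\{\sigma_v(R+A)\mid A\text{ is ample on $X$ and $R+A$ is big}\}. \]
This function of the numerical class of $R$ is subadditive and is unchanged by adding a divisor pulled back from $X$. It vanishes if $R$ is nef, and it is at most $v(R)$ if $R\ge0$. It is also unchanged by adding a divisor $F$ whose image in $X$ does not contain the center of $v$. Indeed, we then have $A\pm F\ge0$ for some effective ample divisor $A$ on $X$ not containing this center.

We say that $R$ is \emph{klt adjoint} if $R\equiv K_Y+\Delta+Q$, where $(Y,\Delta)$ is klt and $Q$ is nef and big. This property is preserved by adding a nef divisor.

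\begin{lem}\label{lem:mmp}
Let $R$ be a klt adjoint divisor on a resolution $Y$ of $X$, and let $A$ be ample on $X$.
\begin{enumerate}[\normalfont (i)]
\item If $A\cdot C\ge4n$ for every curve $C\subseteq X$, then $R+A$ is big and $\sigma_v(R+A)=\sigma_v^\infty(R)$ for all $v$.
\item Assume that $R+A$ is big, and call $v$ \emph{active} if $\sigma_v(R+A)>\sigma_v^\infty(R)$. If $V$ is maximal among the centers on $X$ of active valuations, then $K_\tV+A|_\tV$ is not pseudo-effective.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $R=K_Y+\Delta$ with $(Y,\Delta)$ klt and $\Delta$ big. By \cite{BCHM10}, this pair has a $\Q$-factorial minimal model $f_0\colon Y_0\to X$ over $X$. Let $R_0=K_{Y_0}+\Delta_0$ be the transform of $R$. There are numbers $e_v\ge0$ such that
\[ \sigma_v(R+A')=\sigma_v(R_0+A')+e_v \]
for all ample $A'$ on $X$ with $R+A'$ big.

\medskip

\noindent(i) By \cite{Kaw91} (see \cite[Theorem 3.8.1]{BCHM10}), every $R_0$-negative extremal ray is spanned by a curve $C$ with $-R_0\cdot C\le2n$. This curve is not contracted by $f_0$. So $R_0+\frac12A$ is nef, and $R_0+A$ is nef and big. Hence $\sigma_v(R+A)=e_v=\sigma_v^\infty(R)$.

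\medskip

\noindent(ii) By the above, $v$ is active if and only if $\sigma_v(R_0+A)>0$, and $R_0+tA$ is nef for $t\gg0$. Fix such a $t$, and choose $A$ in its $\R$-linear system so that $(Y_0,\Delta_0+tA)$ is klt. By \cite[Corollary 1.4.2]{BCHM10}, an $(R_0+A)$-MMP with scaling of $A$,
\[ Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_r, \]
ends with a minimal model. Denote by $R_i$ and $A_i$ the transforms on $Y_i$, and by $g_i\colon Y_i\to Z_i$ the extremal contractions. The divisor $R_i+A_i$ is negative on the contracted ray, and $R_i+\lambda_iA_i$ is trivial on it for some $\lambda_i>1$. Thus $A_i$ is $g_i$-ample. The number $\sigma_v(R_0+A)$ is the total increase of the log discrepancy of $v$ along this MMP. So, by \cite[Lemma 3.38]{KM98}, $v$ is active if and only if its center on some $Y_i$ lies in $\Exc(g_i)$.

Let $i$ be the first index for which this happens for a valuation whose center on $X$ contains $V$. There is an open set $U\subseteq X$ meeting $V$ such that $Y_0\dashrightarrow Y_i$ is an open immersion on $Y_U\coloneqq f_0^{-1}(U)$. Indeed, suppose that this holds for an index $j<i$. Then the image of $\Exc(g_j)\cap Y_U$ is closed in $U$ and does not contain the generic point of $V$, so we may remove it from $U$ and pass to $j+1$.

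By the choice of $i$ and the maximality of $V$, there is a component $T$ of $\Exc(g_i)$ such that $T\cap Y_U$ maps onto $V\cap U$. Take a resolution $\tT$ with morphisms $q\colon\tT\to\tV$ and $h\colon\tT\to Z_i$. The map $(q,h)$ is generically finite onto its image. Otherwise, as $Y_U\to U$ is proper, $Y_U$ would contain a complete curve contracted by both $f_0$ and $g_i$. This is impossible, since $A_i$ is $g_i$-ample and coincides with $f_0^*A$ on $Y_U$.

Let $H$ be sufficiently ample on $Z_i$. Then $\lambda_iA_i+g_i^*H$ is ample and
\[ \abs(R_i+\lambda_iA_i+g_i^*H)=\Exc(g_i). \]
Theorem \ref{thm:lc}(i), applied to the klt pair $(Y_i,\Delta_i)$, shows that
\begin{equation}\label{eq:notbig}
K_\tT+\lambda_iA_i|_\tT+h^*H\quad\text{is not big.}
\end{equation}

By the negativity lemma, applied on the normalized graph of $Y_i\dashrightarrow X$, the divisor $A_i|_\tT-q^*(A|_\tV)$ is $\R$-linearly equivalent to an effective divisor. Set $e=\dim T-\dim V$. Since $q$ is surjective and $(q,h)$ is generically finite, the natural map $q^*\omega_\tV\otimes h^*\Omega^e_{Z_i}\to\omega_\tT$ is non-zero. Hence $K_\tT-q^*K_\tV+h^*H_0$ is linearly equivalent to an effective divisor as soon as $\Omega^e_{Z_i}(H_0)$ is globally generated. So the divisor in \eqref{eq:notbig} is equivalent to the sum of an effective divisor and
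\[ q^*(K_\tV+\lambda_iA|_\tV)+h^*(H-H_0). \]
If $K_\tV+A|_\tV$ were pseudo-effective, then $K_\tV+\lambda_iA|_\tV$ would be the sum of an ample and an effective divisor. For $H-H_0$ ample, the last displayed divisor would then be big, contradicting \eqref{eq:notbig}.
\end{proof}

\begin{thm}\label{thm:nnef}
Theorem \ref{thm:main} holds when $V$ is an irreducible component of $\nnef(D)$.
\end{thm}

\begin{proof}
\emph{Step 1: Truncation.} Let $Y\to X$ be a log resolution and write
\[ B_Y=\Delta-E+\Gamma+\Gamma'. \]
Here $\Delta$ is obtained by truncating the coefficients of $B_Y$ to $[0,1]$, and $E\ge0$ is the negative part, which is exceptional over $X$. The divisor $\Gamma+\Gamma'\ge0$ is the excess over $1$, and $\Gamma$ collects the components whose image contains $V$. By \eqref{star}, $\ord_S\Gamma<\sigma_S(D)$ for every component $S$ of $\Gamma$.

Fix $v$ with center $V$ and $\sigma_v(D)>0$; then $v(\Gamma')=0$. Choose a small ample $\Q$-divisor $A$ on $X$ and $s\in(0,1)$ such that $D_1\coloneqq D+A$ satisfies
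\begin{equation}\label{eq:s}
\sigma_v(D_1)>0\quad\text{and}\quad\ord_S\Gamma\le s\,\sigma_S(D_1)\ \text{ for every component $S$ of $\Gamma$}.
\end{equation}
Set $A_1=N+A$, which is ample. Fix $m$ with $mA\cdot C\ge4n$ for all curves $C\subseteq X$, and then $\eps>0$ with
\begin{equation}\label{eq:eps}
(m+1)\eps<(1-s)\sigma_v(D_1).
\end{equation}
By Remark \ref{rem:loci}(4), there is a small ample divisor $H$ on $Y$ such that $D+H$ is a $\Q$-divisor and
\begin{equation}\label{eq:H}
\sigma_v\big((m+1)(D_1+H)+E\big)\ge(m+1)\sigma_v(D_1)+v(E)-\eps.
\end{equation}

Let $k$ be sufficiently divisible, and let $Y'\to Y$ be a log resolution of $\Delta$ and of the systems $|k(D+H)|$ and $|k(D_1+H)|$. Dividing their free and fixed parts by $k$, we obtain on $Y'$
\[ D+H=P_0+F_0,\qquad D_1+H=P+F, \]
with $P_0$ and $P$ nef. We have $0\le F\le F_0$, since $|kA|$ is free. We may also assume that
\begin{equation}\label{eq:F}
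v(F)\le\sigma_v(D_1+H)+\eps\le\sigma_v(D_1)+\eps,
\end{equation}
and that the image of $F_0$ in $Y$ is $\sbs(D+H)$. By Remark \ref{rem:loci}(3), the image of $F_0$ in $X$ then lies in $\nnef(D)$.

For $0<\delta\ll1$, the pair $(Y,(1-\delta)\Delta)$ is klt and $M_Y+H+\delta\Delta$ is ample. Hence there is a divisor $E'\ge0$ on $Y'$, exceptional over $Y$, such that
\[ R\coloneqq K_Y+\Delta+M_Y+H+E' \]
is klt adjoint on $Y'$. So are $R+mP_0$ and $R+mP$. Note that
\begin{equation}\label{eq:R}
R+A_1\equiv D_1+H+E+E'-\Gamma-\Gamma'.
\end{equation}
We will apply Lemma \ref{lem:mmp}(ii) to $R+mP$ and $A_1$.

\medskip

\emph{Step 2: Active valuations are centered in $\nnef(D)$.} We have
\[ R+mP+A_1=(R+mP_0+mA+A_1)+m(F_0-F). \]
This divisor is big by Lemma \ref{lem:mmp}(i). If the center of $w$ on $X$ is not contained in $\nnef(D)$, then it is not contained in the image of $F_0-F$. Using Lemma \ref{lem:mmp}(i) again, we get
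\[ \sigma_w(R+mP+A_1)\le\sigma_w(R+mP_0+mA+A_1)=\sigma_w^\infty(R+mP_0)=\sigma_w^\infty(R+mP). \]
Thus $w$ is not active.

\medskip

\emph{Step 3: The valuation $v$ is active.} By \eqref{eq:R},
\[ (R+mP+A_1)+\Gamma+\Gamma'+mF\equiv(m+1)(D_1+H)+E+E'. \]
Together with \eqref{eq:H}, \eqref{eq:F} and Remark \ref{rem:loci}(4), this gives
\begin{equation}\label{eq:lower}
\sigma_v(R+mP+A_1)\ge\sigma_v(D_1)+v(E+E'-\Gamma)-(m+1)\eps.
\end{equation}
On the other hand, every effective divisor $G\equiv D_1$ on $Y$ satisfies $sG\ge\Gamma$ by \eqref{eq:s}. Therefore $\sigma_v^\infty(-\Gamma)=\sigma_v^\infty(sG-\Gamma)\le s\,v(G)-v(\Gamma)$. Taking the infimum over $G$, and using \eqref{eq:R} and the nefness of $H+mP$, we obtain
\begin{equation}\label{eq:upper}
\sigma_v^\infty(R+mP)\le s\,\sigma_v(D_1)+v(E+E'-\Gamma).
\end{equation}
By \eqref{eq:eps}, \eqref{eq:lower} and \eqref{eq:upper}, the valuation $v$ is active.

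\medskip

By Steps 2 and 3, $V$ is maximal among the centers of active valuations. Lemma \ref{lem:mmp}(ii) shows that $K_\tV+(N+A)|_\tV$ is not pseudo-effective, and hence neither is $K_\tV+N|_\tV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $V\subseteq\nnef(D)$, then $V$ is a component of $\nnef(D)$, since this is the smallest of the four loci. Theorem \ref{thm:nnef} then applies. Otherwise $\sigma_E(D)=0$ for every $E$ whose center contains $V$, so \eqref{star} implies that $(X,B+M)$ is lc at the generic point of $V$. We assume this from now on.

\medskip

\noindent(i) This is Theorem \ref{thm:lc}(ii).

\medskip

\noindent(ii) Choose an ample $A$ with $\abs(D)=\sbs(D-A)$. Lemma \ref{lem:center} gives $c>0$ and
\[ (1+c)D\sim_\R K_X+B'+M'+(N+cA). \]
By Theorem \ref{thm:lc}(i), $K_\tV+(N+cA)|_\tV$ is not big, and the assertion follows.

\medskip

\noindent(iii) Case (a) is Theorem \ref{thm:lc}(iii). In case (b), write $D\sim_\R A+G$, where $A$ is ample and $G\ge0$ contains none of the finitely many lc centers through $V$. For $0<\eps\ll1$, the g-pair $(X,(B+\eps G)+M)$ is lc at the generic point of $V$, and
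\[ (1+\eps)D\sim_\R K_X+(B+\eps G)+M+(N+\eps A). \]
In case (c), the g-pair is klt at the generic point of $V$. Write $B$, respectively $M$, as $A+G$ up to $\R$-linear equivalence, with $A$ ample and $G\ge0$. Consider the g-pair $(X,B_\eps+M_\eps)$ with boundary $(1-\eps)B+\eps G$ and nef part $M_Y$, respectively with boundary $B+\eps G$ and nef part $(1-\eps)M_Y$. Then
\[ D\sim_\R K_X+B_\eps+M_\eps+(N+\eps A). \]
On a fixed log resolution the crepant boundary depends affinely on $\eps$, so this g-pair is klt at the generic point of $V$ for $0<\eps\ll1$. In both cases Theorem \ref{thm:lc}(iii) shows that $K_\tV+(N+\eps A)|_\tV$ is not pseudo-effective, which suffices.
\end{proof}

Corollary \ref{cor:lc} follows by taking $N=0$.

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Choose an ample divisor $A$ on $X$ such that $A-N$ is ample and $K_\tV+A|_\tV$ is still not pseudo-effective. By \cite{BDPP13}, there is a covering family of irreducible curves $\gamma$ on $\tV$ with $-K_\tV\cdot\gamma>A\cdot\gamma$. By \cite[Theorem 1.1]{JLR25}, every point of such a curve lies on a rational curve $C$ with
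\[ A\cdot C\le(\dim V+1)\,\frac{A\cdot\gamma}{-K_\tV\cdot\gamma}<\dim V+1. \]
This gives the required curve through a general point of $V$. As $A$ is ample, these curves form a bounded family, and we reach the remaining points by specialization.
\end{proof}

We close with examples showing that the results are sharp. They use the cone construction which also appears in \cite[Example 6.4]{Tak08} and \cite[Section 4]{TX}.

\begin{exa}\label{exa:sharp}
Let $W$ be a smooth projective variety of positive dimension and let $H$ be an ample Cartier divisor on $W$. The bundle $\pi\colon X=\mathbb P(\OO_W\oplus\OO_W(H))\to W$ has disjoint sections $W_0$ and $W_\infty\sim W_0+\pi^*H$, and
\[ K_X+W_0+W_\infty\sim\pi^*K_W. \]
The divisor $W_\infty$ is semi-ample, and it defines a birational morphism with exceptional locus $W_0$.

\medskip

\noindent(i) \emph{The inequality in \eqref{star} must be strict.} Let $W$ be an elliptic curve, and take $B=bW_0$ with $b>1$, $M=2W_\infty$ and $N=0$. Then $D\sim_\R W_\infty+(b-1)W_0$, and all four loci are equal to the elliptic curve $W_0$. Since $(X,W_0)$ is lc, we have
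\[ \sigma_E(D)=(b-1)\ord_EW_0\ge-a(E) \]
for every $E$. For $b=1$ we get $\abs(D)=W_0$, so lc centers must be excluded in Theorem \ref{thm:main}(ii), as already seen in \cite[Section 4]{TX}.

\medskip

\noindent(ii) \emph{The conclusion is optimal.} Let $N_W$ be any nef divisor such that $K_W+N_W$ is not pseudo-effective, and choose $H$ with $K_W+N_W+H$ ample. Take $B=W_0$, $M=2W_\infty$ and $N=\pi^*N_W$. Then $D\sim_\R W_0+\pi^*(K_W+N_W+H)$ and $D|_{W_0}\sim_\R K_W+N_W$, so $\dbs(D)=W_0$. Taking $W=\mathbb P^d$ and $N_W$ of degree just below $d+1$ shows that the bound in Corollary \ref{cor:degree} cannot be lowered.

\medskip

\noindent(iii) \emph{For the stable base locus, it is not enough that $V$ itself is not an lc center.} Let $W$ be the ruled surface over an elliptic curve defined by the non-split extension of $\OO$ by $\OO$. It contains a nef elliptic curve $C_0$ with $-K_W\sim2C_0$ and $\sbs(C_0)=C_0$; see \cite[Section 3]{TX}. Take $B=W_0$, $M=2W_\infty+3\pi^*C_0$ and $N=0$. Then $D\sim W_\infty+\pi^*C_0$ is big, $\abs(D)\subseteq W_0$ and $D|_{W_0}\sim C_0$. Hence $\sbs(D)=W_0\cap\pi^{-1}(C_0)$ is an elliptic curve, while the only lc center is $W_0$.
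\end{exa}

\end{document}
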